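\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\B{\mathcal{B}}
\def\eps{\varepsilon}

\begin{document}

\begin{center}
{\bf\Large A Short Proof of the Conditional Limit Theorem\\[2pt]
for Large Deviations of Subexponential Sums}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{4mm}

\begin{quote}\small
ABSTRACT: Armend\'ariz and Loulakis proved that conditioning a subexponential
sample on a large deviation of its sum leaves all the variables but the largest
asymptotically unchanged in total variation. We derive this theorem from an exact
formula for a density and bounded convergence. A distribution-free inequality
then recovers their full range of deviations. The same argument gives a necessary
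and sufficient condition for the conclusion to hold.

\medskip
{\em AMS Mathematics Subject Classification}: 60F10, 60G50

\medskip
{\em Keywords}: Large Deviations, Subexponential Distributions, One Big Jump,
Total Variation.
\end{quote}

\section{Introduction}

Let $S_n=X_1+\cdots+X_n$ be a random walk with independent steps of law $\mu$,
and suppose that $S_n$ is found above a level $x$ that it was unlikely to reach.
What the steps then look like depends on the tail of $\mu$. For light tails the
Gibbs conditioning principle says that the deviation is shared among all of them.
For heavy tails it is due to a single step, a fact that goes back to Heyde
\cite{H} and Nagaev \cite{N}. Armend\'ariz and Loulakis \cite{AL} gave this fact
a very strong form: for subexponential $\mu$, the other $n-1$ steps are close in
total variation to an unconditioned sample.

In this note we give a simpler proof of their result. It rests on the following
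remark. Suppose that $n-1$ of the steps, {\em with the largest of them counted
twice}, add up to at most $x$. Then the walk can end above $x$ only if the
remaining step is the strict maximum. On the set described by this condition, the
conditional law of the $n-1$ smallest steps therefore has an explicit density.
The two properties that define subexponentiality say that the two factors of this
density tend to $1$.

\section{Notation and Results}

Throughout, $n\ge2$. We write $\mathbf{X}=(X_1,\dots,X_n)$,
$M_n=\max_{i\le n}X_i$, $\bar F(x)=\PP[X_1>x]$ and $\bar F_n(x)=\PP[S_n>x]$. Let
$\Delta$ be either $(0,s]$ with $s>0$ or $(0,\infty)$, and set
\[
h_x(y)=\frac{\mu[x-y+\Delta]}{\mu[x+\Delta]},\qquad
r_n(x)=\frac{n\,\mu[x+\Delta]}{\PP[S_n\in x+\Delta]}.
\]
Following Asmussen, Foss and Korshunov \cite{AFK}, the law $\mu$ is called
{\em $\Delta$-subexponential} if $\mu[x+\Delta]>0$ for all large $x$ and
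\begin{equation}\label{def}
\lim_{x\to\infty}h_x(y)=1\quad\text{for every }y\in\RR,\qquad
\lim_{x\to\infty}r_n(x)=1\quad\text{for every }n.
\end{equation}
For $\Delta=(0,\infty)$ this is ordinary subexponentiality.

The object of study is the conditional law
\[
\mu_{n,x}^{\Delta}[B]=\PP\big[\mathbf{X}\in B\ \big|\ S_n\in x+\Delta\big].
\]
Let $\sigma^j$ be the map of $\RR^n$ that swaps coordinates $j$ and $n$, and let
$Tv=\sigma^jv$, where $j$ is the first position at which $v$ attains its maximum.
For probability measures $\pi$ and $\lambda$ put
$\|\pi-\lambda\|_{t.v.}=\sup_A|\pi[A]-\lambda[A]|$. The distance between the
conditioned $n-1$ smallest variables and an independent sample is
\[
\delta_n(x)=\sup_{A\in\B(\RR^{n-1})}
\big|\mu_{n,x}^{\Delta}\circ T^{-1}[A\times\RR]-\mu^{n-1}[A]\big|.
\]
The main result of \cite{AL} is the following.

\begin{theorem}\label{one}
If $\mu$ is $\Delta$-subexponential, there is a sequence $q_n$ for which
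\[
\lim_{n\to\infty}\ \sup_{x\ge q_n}\delta_n(x)=0.
\]
\end{theorem}

When $\Delta=(0,\infty)$ the maximum can be described as well. In this case we
write $\mu_{n,x}$ for $\mu_{n,x}^\Delta$, and we let $\nu_x$ be the law of $X_1$
given $X_1>x$.

\begin{theorem}\label{two}
If $\mu$ is subexponential, then with the sequence $q_n$ that the proof of
Theorem \ref{one} provides for $\Delta=(0,\infty)$,
\[
\lim_{n\to\infty}\ \sup_{x\ge q_n}
\big\|\mu_{n,x}\circ T^{-1}-\mu^{n-1}\times\nu_x\big\|_{t.v.}=0.
\]
\end{theorem}

In applications one needs to know how large $q_n$ has to be. The proof in
\cite{AL} supplies a value, which we record as a separate statement and also
prove. Let $d_n$ satisfy
\begin{equation}\label{dn}
\lim_{n\to\infty}\ \sup_{x\ge d_n}|r_n(x)-1|=0.
\end{equation}
Explicit sequences of this kind are given by Denisov, Dieker and Shneer
\cite{DDS}. Let $b_n\to\infty$ be such that $S_{n-1}/b_n$ is tight, and let
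$\ell_n$ be such that $\ell_n/b_n\to\infty$ and
\begin{equation}\label{ln}
D_n(L):=\sup_{x\ge\ell_n}\ \sup_{|y|\le Lb_n}\big(1-h_x(y)\big)\longrightarrow0
\quad\text{as }n\to\infty,\quad\text{for every }L>0.
\end{equation}

\begin{theorem}\label{three}
For any such sequences, Theorems \ref{one} and \ref{two} hold with
$q_n=d_n\vee\ell_n$.
\end{theorem}

\noindent{\bf Remarks}

\smallskip\noindent
1. Two ideas below are taken from \cite[Section 3]{AL}: summing over the position
of the maximum, and passing to complements to turn a one-sided bound into a bound
in total variation. The second is also the idea behind Scheff\'e's lemma
\cite{S}. In \cite{AL} the first is used as an inequality, on a set truncated at
the scale $Lb_n$. That proof relies on the uniform convergence theorem for slowly
varying functions \cite{BGT} to produce $\ell_n$, and on a tightness criterion
for triangular arrays \cite[Section IX.7]{F} to control $M_{n-1}$. Theorem
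\ref{two} is then obtained by running the argument again on unions of rectangles,
and a second time by an $L^1$ computation.

Here the set involves no scale, and the inequality becomes an identity. Theorems
\ref{one} and \ref{two} follow from a single bound, directly from the definition
(\ref{def}), without $b_n$, $\ell_n$ or $d_n$. Theorem \ref{three} needs in
addition only Lemma \ref{twice}. No result from the literature is used.

\smallskip\noindent
2. For certain lattice laws, Theorem \ref{one} was preceded by the work of
Ferrari, Landim and Sisko \cite{FLS}, where $n$ is fixed, and by \cite{AL09}.
Later treatments of particular classes include Janson \cite[Theorem 19.34]{J} for
power laws on the integers, Berger, Birkner and Yuan \cite{BBY} for domains of
attraction of stable laws, and Vogel \cite{V}, who gives rates of convergence for
regularly varying lattice laws. Theorem \ref{three} is the form in which the
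result is applied to random trees by Kortchemski and Vetter \cite{KV}.

\section{Proof of the Theorems}

We start with two observations, valid for every law $\mu$. Write $\Sigma v$ for
the sum of the coordinates of a vector $v$, and let
\[
G=\big\{u\in\RR^{n-1}:\ \Sigma u+\max_i u_i\le x\big\}.
\]
The first observation is that
\begin{equation}\label{identity}
\mu_{n,x}^{\Delta}\circ T^{-1}[B]=n\,\mu_{n,x}^{\Delta}[B]
\qquad\text{for every Borel set }B\subseteq G\times\RR.
\end{equation}
Indeed, $T$ preserves sums and $\mu_{n,x}^\Delta$ is carried by $\{\Sigma v>x\}$,
so we may assume that $B$ lies in this set. Every $(u,z)\in B$ then has
$z>x-\Sigma u\ge\max_iu_i$, that is, a strict maximum in the last place. Hence
$T^{-1}B$ is the disjoint union of $\sigma^1B,\dots,\sigma^nB$. By
exchangeability each of these has the same measure as $B$.

The second observation concerns probability measures $\pi$ and $\lambda$, and a
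function $f\ge0$ such that $d\pi=f\,d\lambda$ on a measurable set $E$. Then
\begin{equation}\label{scheffe}
\|\pi-\lambda\|_{t.v.}\le\lambda[E^c]+\int(1-f)^+\,d\lambda.
\end{equation}
This holds because
$\lambda[A]-\pi[A]\le\lambda[E^c]+\int_{A\cap E}(1-f)\,d\lambda$ for every $A$,
and replacing $A$ by $A^c$ changes the sign of the left hand side. We will
combine it with the inequality $(1-ab)^+\le(1-a)^++(1-b)^+$ for $a,b\ge0$.

\bigskip\noindent
{\em Proof of Theorem \ref{one}.}
Take $\pi[A]=\mu_{n,x}^\Delta\circ T^{-1}[A\times\RR]$ and $\lambda=\mu^{n-1}$.
Integrating out $X_n$ on the right hand side of (\ref{identity}) shows that, on
$G$, the measure $\pi$ has the $\lambda$-density
\begin{equation}\label{density}
f(u)=\frac{n\,\mu[x-\Sigma u+\Delta]}{\PP[S_n\in x+\Delta]}
=r_n(x)\,h_x(\Sigma u).
\end{equation}
By (\ref{scheffe}), $\delta_n(x)$ is at most
\begin{equation}\label{eps}
\eps_n(x):=\PP\big[S_{n-1}+M_{n-1}>x\big]+\big(1-r_n(x)\big)^+
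+\EE\big[\big(1-h_x(S_{n-1})\big)^+\big].
\end{equation}
Fix $n$ and let $x\to\infty$. The first term is the tail of a finite random
variable, so it vanishes. The second vanishes by (\ref{def}), and the third by
(\ref{def}) and bounded convergence. Choose $q_n$ so that $\eps_n(x)\le1/n$ for
all $x\ge q_n$. \hfill$\square$

\bigskip\noindent
{\em Proof of Theorem \ref{two}.}
Take $\pi=\mu_{n,x}\circ T^{-1}$ and $\lambda=\mu^{n-1}\times\nu_x$. On
$E=G\times(x,\infty)$ we have $\mu^n=\bar F(x)\lambda$, so by (\ref{identity})
the density of $\pi$ there is $r_n(x)\mathbf{1}\{\Sigma v>x\}$. Moreover
$\lambda[E^c]=\PP[S_{n-1}+M_{n-1}>x]$ and
\[
\lambda[\Sigma v\le x]
=\EE\bigg[\frac{\big(\bar F(x)-\bar F(x-S_{n-1})\big)^+}{\bar F(x)}\bigg]
=\EE\big[\big(1-h_x(S_{n-1})\big)^+\big].
\]
Thus (\ref{scheffe}) bounds $\|\pi-\lambda\|_{t.v.}$ by the same quantity
$\eps_n(x)$. \hfill$\square$

\bigskip
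For Theorem \ref{three} we need the first term of (\ref{eps}) to be small
uniformly in $n$. This is automatic whenever $\{S_n>x\}$ is a rare event. The
next lemma is in the spirit of L\'evy's maximal inequalities, which also bound
the largest summand in terms of the sum, but it is one-sided and requires no
symmetry.

\begin{lemma}\label{twice}
For every law $\mu$, every $n\ge2$ and every $x\in\RR$,
\[
\PP\big[S_{n-1}+M_{n-1}>x\big]\le\sqrt{2\bar F_n(x)}.
\]
\end{lemma}

\noindent{\em Proof.}
Realise $X_i=\varphi(U_i)$, where the $U_i$ are independent and uniform on
$(0,1)$ and $\varphi(u)=\inf\{t:\bar F(t)\le u\}$ is non-increasing. Let
$V=\min_{i<n}U_i$, $H=\{S_{n-1}+M_{n-1}>x\}$ and $p=\PP[H]$. If $U_n<V$ then
$X_n\ge M_{n-1}$, so on $H\cap\{U_n<V\}$ we have $S_n>x$. By the symmetry of the
$U_i$ and the independence of $U_n$ from $(H,V)$,
\[
\bar F_n(x)=n\,\PP[S_n>x,\ U_n<V]\ge n\,\PP[H,\ U_n<V]=\EE[nV\mathbf{1}_H].
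\]
A union bound gives $\PP[nV\le t]\le t$. Therefore
\[
\EE[nV\mathbf{1}_H]=\int_0^\infty\PP[H,\ nV>t]\,dt
\ge\int_0^p(p-t)\,dt=\frac{p^2}{2}.
\tag*{$\square$}
\]

\bigskip\noindent
{\em Proof of Theorem \ref{three}.}
Both distances are at most $\eps_n(x)$. For $x\ge d_n\vee\ell_n$ and $L>0$, Lemma
\ref{twice} gives
\[
\eps_n(x)\le\sqrt{2\bar F_n(\ell_n)}+\sup_{z\ge d_n}|r_n(z)-1|+D_n(L)
+\PP\big[|S_{n-1}|>Lb_n\big].
\]
As $n\to\infty$ the first three terms vanish: the first because
$\bar F_n(\ell_n)\le\PP[S_{n-1}>\ell_n/2]+\bar F(\ell_n/2)$ and
$\ell_n/b_n\to\infty$, the other two by (\ref{dn}) and (\ref{ln}). By tightness,
the last term is arbitrarily small, uniformly in $n$, when $L$ is large.
\hfill$\square$

\section{Some related results}

The proof of Theorem \ref{one} showed that $\eps_n(x)\to0$ for each fixed $n$. It
therefore also contains the versions of Theorems \ref{one} and \ref{two} in which
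only $x$ tends to infinity \cite[Propositions 1 and 2]{AL}.

Since (\ref{identity}) is an equality, the argument bounds $\delta_n(x)$ from
below as well. Put
\[
g_{n,x}=\frac{n\,\mu[x-S_{n-1}+\Delta]}{\PP[S_n\in x+\Delta]}.
\]

\begin{prop}\label{exact}
For every law $\mu$, every $n\ge2$ and every $x$ with $\PP[S_n\in x+\Delta]>0$,
\[
\Big|\delta_n(x)-\EE\big[(1-g_{n,x})^+\big]\Big|\le\sqrt{2\bar F_n(x)}.
\]
In particular, if $\bar F_n(x_n)\to0$, then $\delta_n(x_n)\to0$ if and only if
$(1-g_{n,x_n})^+\to0$ in probability. Here $\mu$ and $\Delta$ may depend on $n$.
\end{prop}

\noindent{\em Proof.}
Let $\pi$ and $\lambda$ be as in the proof of Theorem \ref{one}, and let $f$ be
the first expression in (\ref{density}), so that
$\int(1-f)^+d\lambda=\EE[(1-g_{n,x})^+]$. Lemma \ref{twice} says that
$\lambda[G^c]\le\sqrt{2\bar F_n(x)}$. The upper bound on $\delta_n(x)$ is now
(\ref{scheffe}). For the lower bound take $A=G\cap\{f<1\}$, for which
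\[
\lambda[A]-\pi[A]=\int_G(1-f)^+\,d\lambda\ge\int(1-f)^+\,d\lambda-\lambda[G^c].
\tag*{$\square$}
\]

\medskip
This also describes what happens below the threshold $d_n$.

\begin{prop}\label{below}
Let $x_n$ be such that $\mu[x_n+\Delta]$ and $\PP[S_n\in x_n+\Delta]$ are
positive. If $\bar F_n(x_n)\to0$ and $h_{x_n}(S_{n-1})\to1$ in probability, then
\[
\delta_n(x_n)=\big(1-r_n(x_n)\big)^++o(1).
\]
\end{prop}

\noindent{\em Proof.}
For $a\ge0$ and $|b-1|\le\frac12$ we have $|(1-ab)^+-(1-a)^+|\le2|b-1|$, since
both positive parts vanish when $a\ge2$. Take $a=r_n(x_n)$ and
$b=h_{x_n}(S_{n-1})$, and apply bounded convergence and Proposition \ref{exact}.
\hfill$\square$

\medskip
In this range, then, the conclusion of Theorem \ref{one} holds exactly when
$\liminf r_n(x_n)\ge1$. The same limiting distance was found by Berger, Birkner
and Yuan \cite[Section 2.2]{BBY} for $\Delta=(0,\infty)$ and laws with
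intermediate regularly varying tail that are attracted to the normal law, with
the variable of largest modulus removed.

\end{document}
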